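# Optimal super-sensitivity and loss tolerance of quantum LiDAR with binary outcome photon counting measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best phase sensitivity of a lossy Mach-Zehnder interferometer (MZI) based quantum LiDAR whose photon count at one output port is reduced to a binary outcome. We optimize over all input states and all counting rules, including parity and zero-nonzero detection. At transmissivity $\eta$, the supremum of the Fisher information per input photon is exactly $\eta\max\{1,2/[\pi(1-\eta)]\}$. Super-sensitivity is therefore possible if and only if the photon loss is below $2/\pi\approx63.7\%$. The optimum is approached by coherent light with a click detector at high loss, and by coherent light and squeezed vacuum with a threshold counter at lower loss. We also obtain limits on the width and number of super-resolving fringes.

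## I. Introduction

An interferometric LiDAR (light detection and ranging) converts the distance of a target into an optical phase $\phi$. Its performance is described by the width of its fringes (resolution) and by the uncertainty $\Delta\phi$ (phase sensitivity). With $\bar N$ input photons and transmissivity $\eta$, laser light gives the shot-noise limit (SNL), $\Delta\phi=1/\sqrt{\eta\bar N}$. Beating it is called super-sensitivity.

Binary outcome measurements are attractive because they give narrow fringes from very simple data. Gao *et al.* [1] and Distante *et al.* [2] obtained super-resolution in this way with coherent states. Feng *et al.* [3] analyzed parity and zero-nonzero ($Z$) detection in the presence of noise. Wang *et al.* [4] improved the performance with even coherent superposition states (ECSS). Sharma *et al.* [5] used the multi-photonic state (MPS), a superposition of four coherent states. With parity detection, they reported super-sensitivity up to about 10% loss for MPS and 20% for ECSS. They later proposed a further counting rule, $Z_{4n}$-detection [6]. Gard *et al.* [7] found that parity detection of squeezed light is also fragile under loss.

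For unrestricted measurements, loss imposes $(\Delta\phi)^{-2}\le\eta\bar N/(1-\eta)$ [8]. Caves' combination of coherent light and squeezed vacuum [9] approaches this limit [10]. Schäfermeier *et al.* [11] and Go *et al.* [12] beat the SNL with this input and two-bin homodyne detection. The latter scheme retains the fraction $2/\pi$ of the information, a factor familiar from one-bit quantization of Gaussian data [13]. Recently, Wildfeuer [14] derived limits on fringe narrowing from the quantum Fisher information.

These works treat either a particular state and detector, or unrestricted measurements. They do not determine whether a better state or counting rule exists. The Gaussian factor $2/\pi$ does not decide this question. Photon counts are discrete, and tests based on rare events can avoid that factor [15], as $Z$-detection does for coherent light.

In this paper, we solve the joint optimization. For equal loss in the two arms and $0<\eta<1$, we prove that

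$$
\sup\frac{1}{\bar N(\Delta\phi)^2}=\mathcal C(\eta)=
\begin{cases}
\eta, & \eta\le\eta_0,\\[2pt]
\dfrac2\pi\,\dfrac{\eta}{1-\eta}, & \eta\ge\eta_0,
\end{cases}
\qquad \eta_0=1-\frac2\pi. \tag{1}
$$

The supremum runs over all two-mode input states with finite $\bar N$, all phases, and all binary rules applied to the count at one port. The schemes that approach it adapt those of Refs. [3, 12]. The main new step is the matching upper bound, which holds at every $\bar N$.

Section II gives the properties of lossy photon counts that we need, and Section III describes the LiDAR. Section IV shows how Eq. (1) is approached. Section V proves that it cannot be exceeded and treats the resolution. Section VI contains our conclusions, and the appendices contain the detailed calculations.

## II. Photon statistics after loss

We write

$$
r=\frac{\eta}{1-\eta},\qquad \sigma^2=\eta(1-\eta),\qquad g=\frac{(r-1)^2}{4r},\qquad \kappa^2=\frac2\pi .
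$$

When $n$ photons reach a lossy counter, the count $k$ is binomial with parameters $(n,\eta)$. A rule $f$ returns the outcome "$+$" with probability $f(k)\in[0,1]$. We define

$$
h_n=\sum_k\binom nk\eta^k(1-\eta)^{n-k}f(k),\qquad \Delta_n=h_n-h_{n-1},\qquad V_n=h_n(1-h_n).
$$

Expand $f$ in products of the $n$ standardized survival variables of the photons. The first-order coefficients equal $\Delta_n/\sqrt r$, and the second-order ones equal $(\Delta_n-\Delta_{n-1})/r$. Since $\operatorname{Var}f\le V_n$, Bessel's inequality gives

$$
\frac nr\Delta_n^2+\frac{n(n-1)}{2r^2}(\Delta_n-\Delta_{n-1})^2\le V_n. \tag{2}
$$

A threshold rule returns "$+$" when $k\ge K$. For $1\le K\le n$, we prove in Appendix A the sharper inequality

$$
V_n\ge[n(1-\eta)\Delta_n]^2\left(\frac1{n\sigma^2e_n}+8\xi^2\right), \tag{3}
$$

where

$$
\xi=\frac K{n+1}-\eta-\frac{1-2\eta}{n+3},\qquad
e_n=\kappa^2\frac{\omega_n}{n}\left(1+\frac g{n+2}\right),\qquad
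\omega_n=\frac{2\,\Gamma(\frac n2+1)^2}{\Gamma(\frac{n+1}2)^2}.
$$

Watson showed that $[\Gamma(x+1)/\Gamma(x+\frac12)]^2-x$ decreases for $x>-\frac12$ [16]. As $\omega_2=8/\pi$ and $\omega_4=128/(9\pi)$, we have $\omega_n\le n+0.55$ for $n\ge2$ and $\omega_n\le n+0.528$ for $n\ge4$.

We will use the following *threshold principle*. Let $L(f)$ be the binomial average of $f(k)q(k)$, where $q$ is nondecreasing and has zero mean. If $L^2\le cV_n$ for all threshold rules, then the same holds for every rule. Indeed, at fixed $h_n$, the Neyman-Pearson lemma shows that $L$ is maximized by a mixture of two adjacent thresholds. The function $\sqrt{h(1-h)}$ is concave, and $f\to1-f$ reverses the sign of $L$.

For $L=\Delta_n$ we have $q=(k-n\eta)/[n(1-\eta)]$. Equation (3) therefore gives, for every rule,

$$
n\Delta_n^2\le r\,e_nV_n. \tag{4}
$$

## III. Mach-Zehnder interferometer as a binary outcome quantum LiDAR

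### A. Basic working and state transformation

We use the setup of Ref. [5]: two 50:50 beam splitters, a phase $\phi$, and power transmissivity $\eta$ in each arm. Up to fixed phases and a shift of the origin of $\phi$, the counted mode is

$$
\hat a_{\rm out}=\sqrt\eta\left(\hat a\cos\frac\phi2+\hat b\sin\frac\phi2\right)+\sqrt{1-\eta}\,\hat e, \tag{5}
$$

where $\hat e$ is in the vacuum state. Equal loss commutes with the passive optics, so it may be placed at the input or at the counter. The resource is $\bar N=\langle\hat a^\dagger\hat a+\hat b^\dagger\hat b\rangle$.

### B. Parameter estimation

Let $p(\phi)$ be the probability of "$+$". For $0<p<1$, the error propagation formula coincides with the Fisher information $F$:

$$
\frac1{(\Delta\phi)^2}=F=\frac{(\partial_\phi p)^2}{p(1-p)}=\left[\partial_\phi\arcsin(2p-1)\right]^2. \tag{6}
$$

Where $p$ equals 0 or 1, $F$ is understood as a limit.

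### C. Detection schemes

Every rule $f$ is allowed. Parity detection accepts even $k$, $Z$-detection accepts $k=0$, and $Z_{4n}$-detection accepts $k=4n$. Threshold detection, studied for other sensing tasks in Ref. [17], accepts $k\ge K$. Independent dark counts only randomize the rule and are included.

## IV. Observation with coherent state and squeezed vacuum as inputs

We inject a coherent state of real amplitude $\zeta$ into mode $b$. Mode $a$ contains a squeezed vacuum in which $\hat a+\hat a^\dagger$ has variance $v\le1$.

### A. $Z$-detection

For $v=1$, we have $p=\exp[-\eta\bar N\sin^2(\phi/2)]$. Hence $F\to\eta\bar N$ as $\phi\to0$ [3]. This reaches the first line of Eq. (1).

### B. Threshold detection

By Eq. (5), the counted mode is Gaussian with amplitude $\beta=\sqrt\eta\,\zeta\sin(\phi/2)$. Its quadrature variances are $v_\pm=1+\eta(v^{\mp1}-1)\cos^2(\phi/2)$, and its count has the generating function

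$$
\langle z^k\rangle=\frac{\exp[-(1-z)\beta^2/u_-]}{\sqrt{u_+u_-}},\qquad u_\pm=1+\tfrac12(1-z)(v_\pm-1).
$$

Let $\beta_0$ be the amplitude at $\phi_0=\zeta^{-1/2}$, and put $\phi=\phi_0+y/\zeta$. As $\zeta\to\infty$ at fixed $v$ and $y$, we have $\beta_0\to\infty$, $\beta-\beta_0\to\sqrt\eta\,y/2$ and $\bar N/\zeta^2\to1$.

Setting $z=e^{it/\beta_0}$ shows that $(k-\beta_0^2)/\beta_0$ converges in distribution to a normal variable with mean $\sqrt\eta\,y$ and variance $v_*=1-\eta+\eta v$. The rule $k\ge\beta_0^2$ therefore gives $p\to\Phi(y\sqrt{\eta/v_*})$, where $\Phi$ is the standard normal distribution function.

Apply the mean value theorem to $\arcsin(2p-1)$ between $\phi_0$ and $\phi_0+y/\zeta$, and then let $y\to0$. We obtain

$$
\liminf_{\zeta\to\infty}\ \sup_\phi\frac F{\bar N}\ge\frac2\pi\,\frac{\eta}{1-\eta+\eta v}. \tag{7}
$$

Letting $v\to0$ gives the second line of Eq. (1).

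## V. Observation with arbitrary inputs

### A. Phase sensitivity

We now prove $F\le\mathcal C\bar N$. It suffices to treat $\eta\ge\eta_0$. For smaller $\eta$, we move the extra attenuation $\eta/\eta_0$ to the input. Since $\mathcal C(\eta_0)=\eta_0$, this gives $F\le\eta_0(\eta/\eta_0)\bar N=\eta\bar N$. From here on, $r\ge\pi/2-1>0.57$ and $\mathcal C=\kappa^2r\ge\eta$.

First take a pure $N$-photon input. Let $c_n$ be the amplitude of $|n,N-n\rangle$ at the output, before the loss. Then $p=\sum_nh_n|c_n|^2$. The generator of $\phi$ couples $n-1$ to $n$ with strength $\frac12\sqrt{n(N-n+1)}$, so

$$
|\partial_\phi p|\le\sqrt N\sum_{n\ge1}\sqrt n\,|\Delta_n|\,|c_{n-1}c_n|. \tag{8}
$$

The central claim is that, for every $p\in(0,1)$ and every finitely supported real sequence $\psi_n$,

$$
2\mu\sum_{n\ge1}\sqrt n\,\Delta_n\psi_{n-1}\psi_n\le\sum_{n\ge0}w_n\psi_n^2, \tag{9}
$$

where $\mu=\sqrt{p(1-p)/\mathcal C}$ and $w_n=p+h_n-2ph_n$.

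To use it, choose $\psi_n=\pm|c_n|$ so that all terms on the left are nonnegative, and let $p$ be the actual probability. The right side is then $2p(1-p)$, and Eq. (8) gives

$$
|\partial_\phi p|\le\sqrt{\mathcal CN\,p(1-p)}.
$$

This also holds if $p$ is 0 or 1, since then $\partial_\phi p=0$.

The interferometer and the measurement do not couple different total photon numbers. A general input therefore acts as a mixture of pure $N_j$-photon states with weights $\pi_j$. The Cauchy-Schwarz inequality and concavity give

$$
|\partial_\phi p|\le\sum_j\pi_j\sqrt{\mathcal CN_jp_j(1-p_j)}\le\sqrt{\mathcal C\bar N\,p(1-p)}, \tag{10}
$$

which is the required bound.

It remains to prove Eq. (9). It is affine in $f$, so we may assume $f(k)\in\{0,1\}$. As in the method of chain sequences for tridiagonal matrices [18], we share each off-diagonal term between its two sites. Define

$$
s=\frac{\sqrt r}4,\qquad s_n=\min(s,\sqrt n),\qquad t_n=\sqrt n-s_n,\qquad x_n=h_n-p,
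$$

and put $G_n=t_n\Delta_n$, with $G_0=0$. Set $A_0=0$ and

$$
A_n=s_nx_n+G_n-\tfrac18G_{n-1}\quad(n\ge1),\qquad B_n=\tfrac18G_n-s_{n+1}x_n\quad(n\ge0).
$$

Then $\sqrt n\,\Delta_n=A_n+B_{n-1}$. We bound the two parts by

$$
\begin{aligned}
2\mu A_n\psi_{n-1}\psi_n&\le\frac{8A_n^2}{7\mathcal C}\psi_n^2+\frac78p(1-p)\psi_{n-1}^2,\\
2\mu B_{n-1}\psi_{n-1}\psi_n&\le\frac{8B_{n-1}^2}{\mathcal C}\psi_{n-1}^2+\frac18p(1-p)\psi_n^2.
\end{aligned} \tag{11}
$$

Because $w_n=p(1-p)+V_n+x_n^2$, Eq. (9) follows if every site satisfies

$$
\tfrac87A_n^2+8B_n^2\le\mathcal C(V_n+x_n^2). \tag{12}
$$

If $t_n=0$, the left side is at most $\frac{64}7s^2x_n^2\le\mathcal Cx_n^2$, so Eq. (12) holds.

If $t_n>0$, put $D_n=G_n-G_{n-1}$ and $M_n=G_n+D_n/8$. The left side of Eq. (12) then equals

$$
M_n^2+\frac{64}7\left(sx_n+\frac{D_n}{64}\right)^2\le M_n^2+\mathcal Cx_n^2+\gamma D_n^2,
\qquad \gamma=\frac1{448-128\pi}<0.022.
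$$

Here we used the Cauchy-Schwarz inequality and $s^2/\mathcal C=\pi/32$. It is thus enough to have

$$
M_n^2+\gamma D_n^2\le\kappa^2rV_n. \tag{13}
$$

Appendix B proves Eq. (13) for all $n\ge2$. It also proves it for $n=1$, unless $r<3/2$ and $f(0)\ne f(1)$. In that remaining case, Appendix C proves Eq. (9) by treating the sites $0,1,2$ together. This completes the proof of Eq. (1).

### B. Resolution

Equation (10) holds at all phases, so $\arcsin(2p-1)$ changes at a rate of at most $\sqrt{\mathcal C\bar N}$. A peak that reaches $p=1$ therefore has a full width at half maximum

$$
\mathrm{FWHM}\ge\frac{\pi}{\sqrt{\mathcal C\bar N}}. \tag{14}
$$

The same argument with the unrestricted limit gives $\pi/\sqrt{r\bar N}$ [14]. For counting at one port, Eq. (14) is stronger by the factor $\min\{\sqrt{\pi/2},(1-\eta)^{-1/2}\}$.

Likewise, the number of swings of $p$ between $(1-\mathcal V)/2$ and $(1+\mathcal V)/2$ in $0\le\phi\le\pi$ is at most $\pi\sqrt{\mathcal C\bar N}/(2\arcsin\mathcal V)$.

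The order $\sqrt{\bar N}$ is attainable at every loss, by a counting analogue of the multiple binning of Ref. [2]. Use coherent light, fix $\Lambda\ge3$, and accept $k$ when the integer nearest to $\sqrt k/\Lambda$ is even. For a Poisson count of mean $\beta^2>0$,

$$
\langle(\sqrt k-\beta)^2\rangle\le\langle(k-\beta^2)^2\rangle/\beta^2=1.
$$

By Chebyshev's inequality, $p$ alternates between at least $1-4/\Lambda^2$ and at most $4/\Lambda^2$ as $\beta$ passes through the multiples of $\Lambda$. This gives $\lfloor\sqrt{\eta\bar N}/\Lambda\rfloor$ swings.

## VI. Discussion and conclusions

We have found the optimal phase sensitivity per photon of a lossy quantum LiDAR with binary outcome photon counting at one port.

In Section IV, we showed that a threshold counter beats the SNL for every loss below $2/\pi\approx63.7\%$. It also beats the lossless value $1/\sqrt{\bar N}$ for every loss below $2/(\pi+2)\approx38.9\%$. With 10 dB of squeezing, Eq. (7) gives 59.6% and 34.9%, respectively. Against either benchmark, these exceed the 10% and 20% reported for MPS and ECSS [5].

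In Section V, we showed that the limits $2/\pi$ and $2/(\pi+2)$ cannot be improved by any state or rule. In particular, no superposition of coherent states and no modification of parity, $Z$ or $Z_{4n}$-detection can exceed Eq. (1). The bound is strictly below the general loss limit [8] at every $\eta$. We also saw that order $\sqrt{\bar N}$ fringes can survive any fixed loss, whereas those of Ref. [5] were reported to disappear above 4% loss.

For $\eta>\eta_0$, the optimum is approached with bright light and strong squeezing. We have not determined the optimum at a fixed finite $\bar N$, and we do not claim that the constant in Eq. (14) is attained. Rules using both ports, unequal losses and active receivers remain open.

## Appendix A: Calculation of the binomial tails

Let $m=n+1$, $d=1-2\eta$ and $\ell(v)=m\ln(1-\eta+\eta e^v)$. For the threshold $K$, $h_n$ is the regularized incomplete beta function $I_\eta(K,m-K)$. Put

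$$
\rho=\frac{\eta^K(1-\eta)^{m-K}}{B(K,m-K)}=n(1-\eta)\Delta_n .
$$

Substituting $t=\eta e^{\pm v}/(1-\eta+\eta e^{\pm v})$ in the beta integral gives

$$
1-h_n=\rho\int_0^\infty\Omega\,e^{\chi}\,dv,\qquad h_n=\rho\int_0^\infty\Omega\,e^{-\chi}\,dv,
$$

where

$$
\Omega=\left(1+4\sigma^2\sinh^2\tfrac v2\right)^{-m/2},\qquad \chi=Kv-\tfrac12[\ell(v)-\ell(-v)].
$$

Let $I=\int_0^\infty\Omega\,dv$, and let brackets denote averages with density $\Omega/I$. For two independent variables $v_1,v_2$,

$$
V_n/\rho^2=I^2\langle\cosh[\chi(v_1)-\chi(v_2)]\rangle\ge I^2(1+\operatorname{Var}\chi). \tag{A1}
$$

Set $\tan\alpha=2\sigma\sinh(v/2)$, $H=\sqrt{1-d^2\cos^2\alpha}$ and $y=H\sin\alpha$. With primes denoting $v$ derivatives,

$$
\Omega\,dv=\frac{2\cos^n\alpha}{H}\,d\alpha,\qquad \frac{\Omega'}\Omega=-\frac m2y,\qquad \chi'=K-m\eta-\frac{md}2\sin^2\alpha,
$$

$$
y'=\tfrac12\cos^2\alpha\,(1-d^2\cos2\alpha)\in[0,\tfrac12].
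$$

The weight $\cos^n\alpha$ on $[0,\pi/2]$ has total mass $\sqrt{\pi/(2\omega_n)}$. Under this weight, $\sin^2\alpha$ has mean $1/(n+2)$, so $H^2$ has mean $4\sigma^2+d^2/(n+2)$. Jensen's inequality and $d^2=4\sigma^2g$ give

$$
I^2\ge\frac1{n\sigma^2e_n}. \tag{A2}
$$

Since $1/H$ decreases with $\alpha$, we also have $\langle y^2\rangle\le\langle\sin^2\alpha\rangle\le1/(n+2)$.

Now put $u=-(\Omega y)'/\Omega=my^2/2-y'$. Integration by parts has no boundary terms, because $y(0)=0$ and $\Omega$ decays exponentially. It gives $\langle u\rangle=0$ and

$$
\langle u^2\rangle=\left\langle\tfrac m2y^2y'+y'^2\right\rangle\le\tfrac12,
$$

$$
I\langle u\chi\rangle=I\langle y\chi'\rangle=2\int_0^{\pi/2}\cos^n\alpha\,\sin\alpha\;\chi'\,d\alpha=2\xi .
$$

The Cauchy-Schwarz inequality yields $I^2\operatorname{Var}\chi\ge8\xi^2$. Together with Eqs. (A1) and (A2), this proves Eq. (3).

## Appendix B: Calculation of the single-site inequality

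All decimals below are bounds on the displayed closed forms, and $\kappa^2>0.6366$. We assume $t_n>0$ and $V_n>0$, since otherwise $M_n=D_n=0$.

For $n=1$, both $M_1$ and $D_1$ vanish if $f(0)=f(1)$. If $r\ge3/2$, then $t_1<0.694$, and Eq. (2) gives

$$
M_1^2+\gamma D_1^2\le\left(\tfrac{81}{64}+\gamma\right)t_1^2\,rV_1<0.621\,rV_1.
$$

For $n\ge2$, put

$$
\tau=\sqrt{r/n},\qquad T=\frac{t_n}{\sqrt n}=1-\frac\tau4,\qquad T'=\frac{t_{n-1}}{\sqrt{n-1}}\le T,\qquad \delta=1-\sqrt{1-1/n}.
$$

Then $t_n-t_{n-1}\le\delta\sqrt n$ and $T\tau\le1$. Let $X^2V_n$ and $Y^2V_n$, with $X,Y\ge0$, be the two terms on the left of Eq. (2). Thus $X^2+Y^2\le1$ and $X^2\le e_n$. Since $D_n=(t_n-t_{n-1})\Delta_n+t_{n-1}(\Delta_n-\Delta_{n-1})$,

$$
\frac{|D_n|}{\sqrt{rV_n}}\le U=\delta X+\sqrt2\,T'\tau Y,\qquad
\frac{|M_n|}{\sqrt{rV_n}}\le TX+\frac U8,\qquad U^2\le\delta^2+2T'^2\tau^2. \tag{B1}
$$

### 1. Calculation for $r\ge5/2$

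We show that $S=(TX+U/8)^2+\gamma U^2\le\kappa^2$.

If $\tau\ge1.2$, then $T\le0.7$ and $\delta\le0.3$. The condition $X^2+Y^2\le1$ alone gives

$$
S\le(0.7+0.3/8)^2+\tfrac1{32}+0.022(0.09+2)<0.622.
$$

Now let $\tau\le1.2$. We have $\delta\le0.586/n\le0.235\tau^2$ and

$$
\frac{e_n}{\kappa^2}\le1+\frac{0.55+g}{n}=1+\tau^2\left(\frac14+\frac{0.05}r+\frac1{4r^2}\right)\le1+0.31\tau^2 .
$$

Hence $X\le X_1=\kappa(1+0.155\tau^2)$. Also, $\kappa X+\sqrt{1-\kappa^2}\,Y\le1$.

The function $S$ is convex and increasing in $X$ and $Y$. It suffices to test the points of the line $\kappa X+\sqrt{1-\kappa^2}\,Y=1$ with $X=0$ and $X=X_1$.

At $X=0$, we have $U<2.35$ and $S<0.21$. At $X=X_1$, we have $\sqrt2\,Y\le\kappa(1.07-0.29\tau^2)$. Using $\tau^4\le1.2\tau^3$,

$$
U/\kappa\le1.07\tau-0.0325\tau^2-0.159\tau^3,
$$

$$
(TX+U/8)/\kappa\le1-\tau(0.116-0.151\tau+0.0586\tau^2)\le1-0.019\tau .
$$

Therefore $S/\kappa^2\le1-0.037\tau+0.031\tau\le1$.

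### 2. Calculation for $0.57\le r\le5/2$ and $n\ge4$

Here $s<1$, so $t_j=\sqrt j-s$ for all $j\ge1$. With $l=n-k$, the quantity $M_n$ is the binomial average of $fq$, where

$$
q=\frac98t_n-\frac{9t_n+t_{n-1}}8\,\frac{(1+r)l}n+\frac{t_{n-1}}8\,\frac{(1+r)^2l(l-1)}{n(n-1)} .
$$

This kernel has zero mean. It is nondecreasing in $k$ because $9t_n+t_{n-1}\ge2(1+r)t_{n-1}$. Thus, for every $n\ge2$, the threshold principle applies to $M_n$.

For a threshold rule, $\Delta_{n-1}/\Delta_n=(n-K)(1+r)/(n-1)$. This gives $M_n=\Delta_n(P+Q\xi)$, with

$$
P=t_n+\frac{t_n-t_{n-1}}8+\frac{(r-1)t_{n-1}}{4(n+3)(n-1)},\qquad Q=\frac{(n+1)(1+r)t_{n-1}}{8(n-1)} .
$$

By Eq. (3) and the Cauchy-Schwarz inequality,

$$
\frac{M_n^2}{rV_n}\le\frac{e_nP^2}n+\frac{(1+r)^2Q^2}{8rn^2}.
$$

As $T'$ decreases with $r$, we have $(r-1)T'(r)\le(r-1)T'(1)$. Hence

$$
0<\frac P{\sqrt n}\le\Theta_n=1-\frac\tau4+\frac\delta8+\lambda_n(r-1),\qquad
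\lambda_n=\frac{1-1/(4\sqrt{n-1})}{4(n+3)\sqrt{n(n-1)}} .
$$

Moreover, $\Theta_n\le1$, since $\tau/4\ge0.376/n$, $\delta/8\le0.067/n$ and $1.5\lambda_n\le0.062/n$. Using $\sqrt{1+x}\le1+x/2$ and Eq. (B1), we find that $(M_n^2+\gamma D_n^2)/(rV_n)$ is at most

$$
\Psi_n=\frac{\kappa^2\omega_n}n\left[\Theta_n+\frac g{2(n+2)}\right]^2+\frac{(n+1)^2(1+r)^4}{512\,r\,n^2(n-1)}+0.022\left(\delta^2+\frac{2r}n\right).
$$

Each term is convex in $r$, so only the two endpoints need to be checked.

For $n=4$,

$$
\begin{aligned}
\Psi_4(0.57)&\le0.7206\,(0.9254)^2+0.0109+0.0067<0.635,\\
\Psi_4(2.5)&\le0.7206\,(0.8511)^2+0.0611+0.0279<0.612.
\end{aligned}
$$

For $n\ge5$, put $\nu=n^{-1/2}$. Using $\delta\le0.528\nu^2$, $\lambda_n\le0.035\nu^2$ and $(n+1)^2/[n(n-1)]\le1.8$, we obtain

$$
\begin{aligned}
\Psi_n(0.57)/\kappa^2&\le(1+0.528\nu^2)(1-0.14\nu)^2+0.101\nu^2,\\
\Psi_n(2.5)/\kappa^2&\le(1+0.528\nu^2)(1-0.29\nu)^2+0.507\nu^2.
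\end{aligned}
$$

Both right sides are convex on $0\le\nu\le1/\sqrt5$ and equal 1 at $\nu=0$. At the other end they are below 0.992 and 0.940. This proves Eq. (13).

### 3. Calculation for $0.57\le r\le5/2$ and $n=2,3$

By the threshold principle, five rules suffice to bound $M_n$.

| $(n,K)$ | $64M_n^2/(rV_n)$ | Bound on $M_n^2/(rV_n)$ |
|---|---|---|
| $(2,1)$ | $[9t_2-(1+r)t_1]^2/(2+r)$ | 0.58 |
| $(2,2)$ | $81t_2^2/(2+1/r)$ | 0.60 |
| $(3,1)$ | $[9t_3-(1+r)t_2]^2/(3+3r+r^2)$ | 0.60 |
| $(3,2)$ | $[18t_3-(1+r)t_2]^2/(10+3r+3/r)$ | 0.62 for $r\le1$; 0.58 for $r\ge1$ |
| $(3,3)$ | $81t_3^2/(3+3/r+1/r^2)$ | 0.60 |

All numerators decrease with $r$. The bounds are obtained as follows.

- Rows $(2,1)$ and $(3,1)$ are largest at $r=0.57$. Row $(3,2)$ on $r\ge1$ is largest at $r=1$.
- For row $(3,3)$, split the range at $r=1.5$. On each part, take the numerator at the left end and the denominator at the right end.
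- For row $(2,2)$, use $2+1/r\ge4.08-1.16\sqrt r$. The numerator is convex in $\sqrt r$, and a convex function divided by a positive linear one is largest at an endpoint. The endpoint values are below 0.594 and 0.586.
- For row $(3,2)$ on $r\le1$, use $10+3r+3/r\ge19-3.75r$. The numerator is convex in $r$, and the endpoint values are below 0.620 and 0.608.

By Eq. (B1), $\gamma D_n^2/(rV_n)$ is at most 0.024 for $n=2$. For $n=3$, it is at most 0.011 when $r\le1$, and 0.020 otherwise. Every total is at most $0.631<\kappa^2$.

## Appendix C: Calculation for the lowest photon numbers

Let $\eta_0\le\eta\le0.6$ and $f(0)\ne f(1)$. Equation (9) is invariant under $f\to1-f$, $p\to1-p$, $\psi_n\to(-1)^n\psi_n$. We may therefore take $f(0)=0$ and $f(1)=1$. Then $w_0=p$, $w_1=p(1-\eta)+\eta(1-p)$ and $\Delta_1=\eta$.

We apply Eq. (11) only for $n\ge3$. For the first two terms of Eq. (9), we use $\mathcal C\ge\eta$ and $\mathcal C(1-\eta)=2\eta/\pi$ to write

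$$
\begin{aligned}
2\mu\eta\,\psi_0\psi_1&\le p\,\psi_0^2+\eta(1-p)\psi_1^2,\\
2\sqrt2\,\mu\Delta_2\psi_1\psi_2&\le p(1-\eta)\psi_1^2+(1-p)J\psi_2^2,\qquad J=\pi\Delta_2^2/\eta .
\end{aligned}
$$

Sites 0 and 1 receive exactly $w_0$ and $w_1$. Sites $n\ge3$ are covered by Appendix B.

At site 2, put $h=h_2$, $b=t_2\Delta_2/(2\sqrt r)$ and $c=h-b$. Then $8B_2^2/\mathcal C=\frac\pi4(p-c)^2$, so we need

$$
E(p)=p+h-2ph-\tfrac78p(1-p)-\tfrac\pi4(p-c)^2-(1-p)J\ge0 .
$$

The coefficient of $p^2$ is $\frac78-\frac\pi4<0.09$. It therefore suffices to show

$$
E(0)=h-J-\tfrac\pi4c^2\ge0,\qquad E(1)=1-h-\tfrac\pi4(1-c)^2\ge0.09 .
$$

**Case $f(2)=0$.** Here $h=2\eta(1-\eta)\in[0.46,0.5]$ and $\Delta_2=\eta(1-2\eta)$. Thus $J\le0.086$, $|b|\le0.1$ and $c\in[0.36,0.6]$. It follows that $E(0)>0.09$ and $E(1)>0.17$.

**Case $f(2)=1$.** Put $z=1-\eta$ and $y=\eta-\eta_0\in[0,0.237]$. Then

$$
h=1-z^2,\qquad J=\pi\eta z^2,\qquad b=\sqrt{\eta z^3/2}-\eta z/8 .
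$$

At $\eta_0$, we have $0.1875<b<0.1876$ and $-0.247<db/d\eta<-0.246$. Throughout the interval,

$$
\frac{d^2b}{d\eta^2}=\frac{3r^{1/2}-6r^{-1/2}-r^{-3/2}}{4\sqrt2}+\frac14\in[-1.2,0].
$$

Hence $0<b\le0.1876-0.246y$ and $0<c\le0.4073+1.53y$. Expanding the cubic $h-J$ gives

$$
h-J\ge0.13204+1.453y+1.858y^2-3.15y^3,
$$

and so $E(0)\ge0.0017+0.47y-3.15y^3>0$.

Finally, $E(1)\ge0.09$ follows from

$$
z^2+0.1876-0.246y\le\sqrt{4(z^2-0.09)/\pi}.
$$

The left side is convex in $\eta$ and the right side is concave. At $\eta_0$ the two sides are separated by $0.593<0.633$, and at $\eta=0.6$ by $0.290<0.298$. The inequality therefore holds on the whole interval, which completes the proof of Eq. (9).
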